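\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\N}{N}

\numberwithin{equation}{section}
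\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Local rings with prescribed cosupport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cosupport of a commutative noetherian local ring is the set of primes appearing in its minimal cotorsion flat resolution. We show that any set of primes of a complete local ring that contains the maximal ideal is, after extension, the cosupport of a flat local algebra of the same dimension. One can also prescribe the degrees in which the primes appear, subject only to the classical bounds. Both phenomena occur among excellent regular local rings. When the completion is fixed in advance there is an obstruction that depends on cardinality, and in several cases we obtain an exact description of the possible cosupports. Already for rings with completion $\CC[[x,y]]$, the answer is not decided by ZFC.
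\end{abstract}

\maketitle

\section*{Introduction}

The shape of the minimal injective resolution of a commutative noetherian local ring $R$ has been understood since the 1970s: a prime $\p$ contributes to degree $i$ exactly when $\depth R_\p\le i\le \id R_\p$ \cite{FFGR75,Rob76}. The ring has a second canonical right resolution, by modules that are both cotorsion and flat. Enochs decomposed such modules into components indexed by primes \cite{Eno84} and began the study of this resolution \cite{Eno87}. Thompson \cite{Tho19} characterized minimality for complexes of cotorsion flat modules, and used this in \cite{Tho18} to identify the set of primes appearing in the resolution with $\cosupp R$, the \emph{cosupport} of $R$ in the sense of Benson, Iyengar, and Krause \cite{BIK12}. By a theorem of Neeman \cite{Nee11}, this set determines the colocalizing subcategory that $R$ generates in the derived category. Our goal is to find out what the cosupport, and the resolution itself, can look like.

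Two restrictions are classical. The maximal ideal appears in degree $0$ and in no other, and a nonmaximal prime $\p$ can appear only in degrees $1,\dots,\dim R/\p$. Beyond this, what is known comes mostly from computations for particular rings. The cosupport of a complete local ring is a single point \cite{BIK12}. It is the whole spectrum for countable rings \cite{Tho18} and, by work of Nakamura \cite{Nak19}, for affine rings over a field. Sather-Wagstaff and Wicklein \cite{SWW17} asked whether it is always closed, and Thompson \cite{Tho18} showed that this fails for the nonlocal ring $k[[t]][x]$. As for the degrees, Gruson conjectured that the zero ideal of a polynomial ring over a field appears in just one; see \cite{Thr15,Nak19}.

We show that any configuration allowed by the two classical restrictions occurs. Let $A$ be a complete local ring. We consider flat local extensions $A\to R$ with $\dim R=\dim A$ such that $\p R$ is prime for every $\p\in\Spec A$. Our main result (Theorem \ref{main}) says that such an $R$ can be found with either of the following properties:
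\begin{itemize}
\item One has $\cosupp R=\{\p R\mid \p\in W\}$, where $W$ is any given subset of $\Spec A$ containing the maximal ideal.
\item For every nonmaximal $\p\in\Spec A$, the prime $\p R$ appears in the minimal cotorsion flat resolution of $R$ exactly in the degrees belonging to $D_\p$, where the $D_\p\subseteq\{1,\dots,\dim A/\p\}$ are any given sets.
\end{itemize}
The ring $R$ is regular if $A$ is, and it is excellent if $A$ contains $\QQ$. Thus, even for excellent regular local rings, the cosupport need not be closed under specialization, and the degrees in which a prime appears can have arbitrary gaps.

The extension $R$ may have many more primes than $A$, so we also ask what happens when the completion $S$ is fixed. Put $\lambda=|S|$ and let $\mu$ be the least cardinal with $\lambda^\mu>\lambda$. Call $W\subseteq\Spec S$ \emph{$\mu$-closed} if, for each $\p\notin W$, the set $W\cap V(\p)$ is covered by fewer than $\mu$ proper closed subsets of $V(\p)$. Suppose that $S$ has prime characteristic and a large residue field (see \ref{cardinals}). We prove in Theorem \ref{sets} that every $\mu$-closed set containing the maximal ideal is the cosupport of a local ring with completion $S$ and the same spectrum. Theorem \ref{classification} shows that there are no others when $\dim S\le 2$, and in every dimension when $\lambda$ is $\aleph_1$ or inaccessible. We do not know whether this converse holds in the remaining cases. Set theory cannot be avoided here: a local ring with completion $\CC[[x,y]]$ can have uncountable cosupport that omits the zero ideal if and only if $2^{\aleph_0}=2^{\aleph_1}$ (Corollary \ref{independence}).

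All our rings come from one construction, given in Section \ref{sec_subrings}. For a suitable flat $S$-module $T$ it produces a noetherian subring $R$ with $\widehat R=S$ and $S/R\cong T$, as the kernel of a derivation $S\to T$. Derivations were used to build unusual noetherian rings by Ferrand and Raynaud \cite{FR70}, Goodearl and Lenagan \cite{GL89}, and Olberding \cite{Olb12}, and Heitmann \cite{Hei93} builds rings with a given completion by transfinite recursion. Our derivation is chosen so that every linear differential system has a fundamental matrix, a device borrowed from differential Galois theory, and this forces its kernel to be noetherian. Sections \ref{sec_sets} and \ref{sec_degrees} supply the modules $T$, and Section \ref{sec_restrictions} contains the converse results.

\section{Preliminaries}

All rings are commutative, and local rings are noetherian. In this section $(R,\m)$ is a local ring, and $\kappa(\p)=R_\p/\p R_\p$ for $\p\in\Spec R$.

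\subsection{Cosupport}
The cosupport of an $R$-complex $M$ is
\[
\cosupp_RM=\{\p\in\Spec R\mid \RHom_R(\kappa(\p),M)\not\simeq0\},
\]
and we write $\cosupp R$ for $\cosupp_RR$. This set is empty only if $M\simeq 0$ \cite[Theorem 4.5]{BIK12}. It contains $\p$ if and only if $\kappa(\p)\Lotimes_R\RHom_R(R_\p,M)\not\simeq0$ \cite[Proposition 4.4]{SWW17}.

If $R$ is a subring of a noetherian ring $S$ and $M$ is an $S$-complex, then
\begin{equation}\label{restriction}
\cosupp_RM=\{\q\cap R\mid \q\in\cosupp_SM\}.
\end{equation}
Indeed, for $\q\in\Spec S$ adjunction gives
\[
\RHom_S(\kappa(\q),\RHom_R(\kappa(\p),M))\simeq\RHom_S(\kappa(\q)\Lotimes_R\kappa(\p),M).
\]
The tensor product is a sum of shifts of $\kappa(\q)$, and it is nonzero exactly when $\q\cap R=\p$. So the cosupport of the $S$-complex $\RHom_R(\kappa(\p),M)$ consists of the primes of $\cosupp_SM$ lying over $\p$.

\subsection{Minimal cotorsion flat resolutions}
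A module is cotorsion flat if and only if it is a product $\prod_{\p}T_\p$, where $T_\p$ is the $\p$-adic completion of a free $R_\p$-module \cite{Eno84}. A flat module $F$ has a minimal right resolution $F\to B$ by such modules, namely its minimal pure-injective resolution, and the cosyzygies are flat \cite[Theorem 5.2]{Tho19}. Write $B^i=\prod_\p T^i_\p$. We say that $\p$ \emph{appears in degree $i$} if $T^i_\p\ne0$, equivalently, if $T_\p^i/\p T_\p^i\neq 0$.

For any $R$-module $M$ set
\[
\N^i_R(\p,M)=\Ext^i_R(R_\p,M/\p M)\cong\Ext^i_{R/\p}(\kappa(\p),M/\p M).
\]
These functors commute with products, and they take short exact sequences of flat modules to long exact sequences. They vanish for $i>\dim R/\p$, because the projective dimension of a flat module is at most the dimension of the ring \cite{Jen70,RG71}. The following is known; compare \cite{Eno87,Tho18,NT20}.

\begin{lem}\label{detect}
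Let $F$ be a flat $R$-module, with $B$ as above. Then $T^i_\p/\p T^i_\p\cong \N^i_R(\p,F)$. Moreover, $\p\in\cosupp_RF$ if and only if $\N^i_R(\p,F)\neq0$ for some $i$.
\end{lem}

\begin{proof}
The complex $B/\p B$ resolves $F/\p F$, and its terms $\prod_{\q\supseteq\p}T^i_\q/\p T^i_\q$ are cotorsion flat over $R/\p$. So $\Hom_{R/\p}(\kappa(\p),B/\p B)$ computes $\N^*_R(\p,F)$. By \cite[Lemma 2.2 and Theorem 3.5]{Tho19}, this complex has terms $T^i_\p/\p T^i_\p$ and zero differential. This proves the first assertion and shows that $B$ is bounded. Hence $\kappa(\p)\Lotimes_R\RHom_R(R_\p,F)$ is represented by $\kappa(\p)\otimes_R\Hom_R(R_\p,B)$, which is the same complex.
\end{proof}

For $F=R$ this gives the two restrictions stated in the introduction, and $B^0=\widehat R$. It also shows that whether $\p$ lies in $\cosupp R$ depends only on the ring $R/\p$.

\subsection{Complete modules}
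Let $u\in R$. We call a module $M$ \emph{$u$-complete} if $\RHom_R(R[1/u],M)\simeq0$. This means that the map
\begin{equation}\label{telescope}
M^\NN\longrightarrow M^\NN,\qquad (z_j)\longmapsto(z_j-uz_{j+1}),
\end{equation}
is bijective. So the notion does not change on passing to a subring containing $u$, and it is preserved by products and cokernels. An $\fa$-adically complete and separated module is $u$-complete for every $u\in\fa$.

\begin{lem}\label{vanishing}
Let $M=\prod_jM_j$ and $\p\in\Spec R$. Suppose that for each $j$, either $M_j=\p M_j$ or $M_j$ is $u$-complete for some $u\in R\setminus\p$. Then $\N^i_R(\p,M)=0$ for all $i$.
\end{lem}

\begin{proof}
It suffices to treat one factor, and the first case is clear. In the second, $M_j/\p M_j$ is $u$-complete, being the cokernel of a map $M_j^r\to M_j$. Now use $R_\p\cong R_\p\otimes_RR[1/u]$ and adjunction.
\end{proof}

If $\p\ne\m$, the lemma applies to $\widehat R$. Since $\widehat R/R$ is flat, we obtain
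\begin{equation}\label{shift}
\N^i_R(\p,R)\cong \N^{i-1}_R(\p,\widehat R/R)\qquad\text{for all $i$ and all $\p\neq\m$.}
\end{equation}

\subsection{Cardinals and large residue fields}\label{cardinals}
Let $(S,\n,k)$ be a complete local ring of positive dimension, and put $\lambda=|S|=|k|^{\aleph_0}$. The set $\Spec S$ and the rings $\widehat{S_\q}$ have cardinality at most $\lambda$. Let $\mu$ be the least cardinal with $\lambda^\mu>\lambda$. Then $\aleph_1\le\mu\le\lambda$. Also $\mu$ is regular, since otherwise $\lambda^\mu$ would be a product of fewer than $\mu$ copies of $\lambda$.

We say that $S$ has a \emph{large residue field} if $\dim_k\Omega_{k/\ZZ}=\lambda$; in particular $|k|=\lambda$. This holds if $k=\CC$. It also holds if $k$ is obtained by adjoining $\nu$ indeterminates to a field of cardinality at most $\nu$, where $\nu$ is infinite and $\nu^{\aleph_0}=\nu$.

\emph{From now on, $(S,\n,k)$ denotes a complete local ring of positive dimension with a large residue field, and $\lambda$ and $\mu$ are as above.}

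\section{Noetherian subrings of complete local rings}\label{sec_subrings}

We call a subring $R\subseteq S$ an \emph{admissible precompletion} if:
\begin{enumerate}
\item $R$ is local, and the inclusion identifies $S$ with $\widehat R$;
\item $R$ is excellent when $S$ contains $\QQ$;
\item $\Spec S\to\Spec R$ is a homeomorphism when $S$ has prime characteristic.
\end{enumerate}
In view of \eqref{shift}, we want to control the module $S/R$. The hypothesis on $k$ provides a supply of derivations.

\begin{lem}\label{derivations}
There are elements $t_i\in S$ and derivations $\del_i\colon S\to S$, for $i<\lambda$, with the following properties:
\begin{enumerate}
\item $\del_i(t_i)=1$, and $\del_i(t_j)=0$ for $j\ne i$;
\item for each $f\in S$, only countably many $\del_i(f)$ are nonzero;
\item the residues of the $t_i$ are algebraically independent over the prime field of $k$.
\end{enumerate}
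\end{lem}

\begin{proof}
Write $S=C[[x_1,\dots,x_e]]/J$, where $C=k$ if $S$ contains a field and $C$ is a Cohen ring of $k$ otherwise. Choose $t_i\in C$ whose residues form a differential basis of $k$. These residues form a transcendence basis or a $p$-basis, so (3) holds \cite[\S26]{Mat89}.

If $C=k$, let $\del_i(f)$ be the coefficient of $dt_i$ in $df$. If $C$ is a Cohen ring with uniformizer $p$, then $C$ is formally smooth over $\ZZ_{(p)}$ in the $p$-adic topology. So $\Omega_{C/\ZZ}/p^n\Omega_{C/\ZZ}$ is projective, hence free, over $C/p^nC$ \cite[\S28]{Mat89}. Its reduction modulo $p$ is $\Omega_{k/\ZZ}$, so the $dt_i$ form a basis. Taking coefficients and passing to the limit over $n$ gives derivations $\del_i$ of $C$.

In both cases (1) and (2) hold in $C$. They still hold when the $\del_i$ are extended coefficientwise to $C[[x_1,\dots,x_e]]$. After discarding countably many indices, all the $\del_i$ annihilate a finite generating set of $J$, so they induce derivations of $S$.
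\end{proof}

For an $S$-module $T$, let $T^{[\lambda]}\subseteq T^\lambda$ be the submodule of families with countable support. A \emph{summation} on $T$ is an $S$-linear map $\Sigma\colon T^{[\lambda]}\to T$ that sends each finitely supported family to its sum. A pure-injective module, such as $\widehat{S_\q}$, has a summation, because the direct sum $T^{(\lambda)}$ is pure in $T^{[\lambda]}$; compare \cite[Theorem 7.1]{JL89}.

\begin{thm}\label{construction}
Let $T$ be a flat $S$-module that has a summation and satisfies $T=\n T$ and $|T|\le\lambda$. Let $X\subseteq S$ be a subset with $|X|<\lambda$. There is an admissible precompletion $R\subseteq S$ containing $X$ such that $S/R\cong T$ as $R$-modules.
\end{thm}

\begin{proof}
\emph{Step 1: The derivation.} For any family $(\tau_i)_{i<\lambda}$ in $T$, the formula
\[
\delta(f)=\Sigma\bigl((\del_i(f)\tau_i)_{i<\lambda}\bigr)
\]
defines a derivation $\delta\colon S\to T$ with $\delta(t_i)=\tau_i$. Fewer than $\lambda$ of the $\del_i$ fail to annihilate $X$. Put $\tau_i=0$ for these indices, so that $\delta(X)=0$.

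There remain $\lambda$ indices, while $T$ has at most $\lambda$ elements and at most $\lambda$ square matrices. Using none of the remaining indices twice, assign to each $\tau\in T$ one of the $t_i$, and to each $r\times r$ matrix $M$ over $T$ an $r\times r$ matrix $U_M$ whose entries are among the $t_i$. By Lemma \ref{derivations}(3), $U_M\in\GL_r(S)$. We can now choose the $\tau_i$ so that $\delta$ is surjective and
\begin{equation}\label{fundamental}
\delta(U_M)=-MU_M\qquad\text{for every square matrix $M$ over $T$.}
\end{equation}
Here $\delta$ is applied entrywise. Let $R=\ker\delta$. This is a subring of $S$ containing $X$, and $\delta$ induces an $R$-linear isomorphism $S/R\cong T$.

\emph{Step 2: Descent.} For a submodule $Z\subseteq S^n$, let $ZT$ be the image of $Z\otimes_ST$ in $T^n$. Call $Z$ \emph{stable} if $\delta(Z)\subseteq ZT$. We claim that a stable submodule is generated by vectors in $R^n$. Let $Y$ be an $n\times r$ matrix whose columns generate $Z$. Stability gives $\delta(Y)=YM$ for an $r\times r$ matrix $M$ over $T$. By \eqref{fundamental},
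\[
\delta(YU_M)=YMU_M-YMU_M=0 .
\]
So the columns of $YU_M$ lie in $R^n$, and they generate $Z$.

\emph{Step 3: $R$ is local with completion $S$.} Let $a_1,\dots,a_n\in R$, and let $Z\subseteq S^n$ be the module of relations among them over $S$. If $\sum a_js_j=0$, then $\sum a_j\delta(s_j)=0$. As $T$ is flat, the kernel of $(a_1,\dots,a_n)\colon T^n\to T$ is $ZT$. Thus $Z$ is stable, and it is generated by relations over $R$. By the equational criterion, $S$ is flat over $R$.

If $f\in R$ is a unit of $S$, then $\delta(f^{-1})=0$. So $\m=\n\cap R$ is the only maximal ideal of $R$. Hence $S$ is faithfully flat over $R$, and $R$ is noetherian. The ideal $\n$ is stable because $\n T=T$, so $\n=\m S$. Finally, $T$ is flat over $R$ and $T=\m T$, so $R/\m^j\to S/\n^j$ is bijective for all $j$. Therefore $\widehat R=S$.

\emph{Step 4: Admissibility.} If $S$ has prime characteristic $p$, then $R$ contains all $p$th powers, so $\Spec S\to\Spec R$ is a homeomorphism.

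Suppose that $\QQ\subseteq S$. Fix $\p\in\Spec R$ and set $S'=S/\p S$. Then $\delta$ induces a derivation from $S'$ to the flat $S'$-module $T'=T/\p T$. Let $\q\supseteq\p S$ be a prime of $S$ that is not stable, and choose $f\in\q$ with $\delta(f)\notin\q T$. Since $T/\q T$ is torsion-free over $S/\q$, the image of $\delta(f)$ in $T\otimes_S\kappa(\q)$ is nonzero. The completion of $T'_\q$ is the completion of a free module \cite[II, 2.4.3.1]{RG71}. Taking a coordinate gives a linear map $\varphi\colon T'\to\widehat{S'_\q}$ such that $\varphi\delta(f)$ is a unit. The derivation $\varphi\delta$ extends to $\widehat{S'_\q}$, so Zariski's lemma \cite[Theorem 30.1]{Mat89} shows that $\widehat{S'_\q}\cong C[[z]]$ for a local ring $C$.

It follows that $\q$ is not minimal in $\Spec S'$. Nor is it minimal in the singular locus of $S'$, which is closed. If it were, then $C[[z]]$ would be an isolated singularity, because $S'$ is excellent. But $C$ would be singular, and so would the localization of $C[[z]]$ at the nonmaximal prime $\m_CC[[z]]$.

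By Step 2, the minimal primes of $S'$ and those of its singular locus are therefore extended from $R$. The former contract to $\p$ by going-down, so $\p S$ is prime. The latter then strictly contain $\p S$, so their contractions strictly contain $\p$. Thus the formal fiber at $\p$ is regular, and it is geometrically regular since the characteristic is zero. As the completion of each $R/\p$ is a domain, $R$ is also universally catenary \cite[Theorem 31.6]{Mat89}. Hence $R$ is excellent \cite[IV, 7.8.3(i)]{EGA}.
\end{proof}

\section{Realizing sets of primes as cosupports}\label{sec_sets}

The modules to which we apply Theorem \ref{construction} are products with restricted supports. Let $(\fr_g)_{g\in G}$ be a family of nonmaximal primes of $S$, and set $P=\prod_{g\in G}\widehat{S_{\fr_g}}$. A \emph{$\sigma$-ideal} on $G$ is a nonempty collection of subsets that is closed under subsets and countable unions; it may contain $G$. For a $\sigma$-ideal $\cI$, let $P(\cI)\subseteq P$ consist of the elements whose support belongs to $\cI$. Writing $\cI+\cJ$ for the $\sigma$-ideal of all $Y\cup Y'$ with $Y\in\cI$ and $Y'\in\cJ$, we have
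\begin{equation}\label{lattice}
P(\cI+\cJ)=P(\cI)+P(\cJ)\quad\text{and}\quad P(\cI\cap\cJ)=P(\cI)\cap P(\cJ).
\end{equation}

\begin{lem}\label{products}
Let $\cI$ be a $\sigma$-ideal on $G$.
\begin{enumerate}
\item The module $P(\cI)$ is flat, is pure in $P$, and has a summation.
\item If an ideal $\fa$ is contained in no $\fr_g$, then $P(\cI)=\fa P(\cI)$. In particular, $P(\cI)=\n P(\cI)$.
\item If $u\in\fr_g$ for all $g$, then $P(\cI)$ is $u$-complete.
\end{enumerate}
\end{lem}

\begin{proof}
The module $P(\cI)$ is the directed union of the direct summands $\prod_{g\in Y}\widehat{S_{\fr_g}}$ of $P$, for $Y\in\cI$. This gives flatness and purity. It also gives (2), since $\fa$ is finitely generated. Any countably many elements of $P(\cI)$ lie in one of these summands. So summations on the factors $\widehat{S_{\fr_g}}$, applied coordinatewise, define a summation on $P(\cI)$. In the same way, bijectivity of \eqref{telescope} passes from the factors to $P(\cI)$.
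\end{proof}

The definition from the introduction can be restated as follows. A set $W$ of primes of a ring is \emph{$\mu$-closed} if, for every prime $\p\notin W$, there is a set $U$ of fewer than $\mu$ elements outside $\p$ that meets every prime in $W\cap V(\p)$. Every set of fewer than $\mu$ primes is $\mu$-closed. More generally, so is every union of fewer than $\mu$ constructible sets.

\begin{thm}\label{sets}
Let $W\subseteq\Spec S$ be a $\mu$-closed set containing $\n$, and let $X\subseteq S$ be a subset with $|X|<\lambda$. There is an admissible precompletion $R\subseteq S$ containing $X$ such that
\[
\cosupp R=\{\q\cap R\mid\q\in W\}.
\]
If $|W|<\lambda$, then $R$ can be chosen so that $\q=(\q\cap R)S$ for every $\q\in W$.
\end{thm}

\begin{proof}
Take the family of primes $G=W\setminus\{\n\}$. Since $\mu$ is regular and uncountable, the subsets of cardinality less than $\mu$ form a $\sigma$-ideal $\cI$. Set $T=P(\cI)$. By the definition of $\mu$, there are at most $\lambda$ sets in $\cI$, and each supports at most $\lambda$ elements of $P$. So $|T|\le\lambda$.

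We claim that $\cosupp_ST=G$. For $\q\in G$, the module $\widehat{S_\q}$ is a direct summand of $T$, so $\q\in\cosupp_ST$. As $T=\n T$, Lemma \ref{detect} gives $\n\notin\cosupp_ST$. Now let $\p\notin W$, and choose $U$ as in the definition of a $\mu$-closed set. Partition $G$ into the set $G\setminus V(\p)$ and sets $G_u$, for $u\in U$, such that the primes in $G_u$ contain $u$. There are fewer than $\mu$ parts. So a subset of $G$ belongs to $\cI$ if and only if its intersection with each part does. Accordingly $T=T'\times\prod_{u\in U}T_u$, where $T'=\p T'$ and $T_u$ is $u$-complete by Lemma \ref{products}. Lemmas \ref{vanishing} and \ref{detect} show that $\p\notin\cosupp_ST$, proving the claim.

Theorem \ref{construction} gives an admissible precompletion $R\supseteq X$ with $S/R\cong T$. By \eqref{shift} and Lemma \ref{detect}, $\cosupp R$ is the union of $\{\n\cap R\}$ and $\cosupp_RT$. The formula now follows from \eqref{restriction}. For the last assertion, add to $X$ a finite generating set of each prime in $W$.
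\end{proof}

\begin{example}
Let $S=\CC[[x_1,\dots,x_d]]$. Every countable set of primes containing $\n$ is identified, by contraction, with the cosupport of an excellent regular local ring with completion $S$. For $d\geq2$, the set $\{0,\n\}$ gives a cosupport that is not closed under specialization.

Every finite partially ordered set $\Pi$ with a greatest element occurs in this way. Use variables indexed by $\Pi$, and take the primes $(x_\rho\mid\rho\le\pi)$ for $\pi\in\Pi$.
\end{example}

\section{Prescribing the degrees in a minimal resolution}\label{sec_degrees}

To make a prime appear in degree $n+1$, we place an $n$-dimensional grid of primes above it. Let $G=\omega_1\times\dots\times\omega_n$, which is a point if $n=0$. A \emph{line in direction $a$} is a subset of $G$ obtained by fixing every coordinate except the $a$th. Let $\cI_a$ be the $\sigma$-ideal of sets that meet each line in direction $a$ in a countable set. We need two lemmas, the first of which is a form of Kuratowski's theorem \cite{Kur51}.

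\begin{lem}\label{kuratowski}
The set $G$ does not belong to $\cI_1+\dots+\cI_n$.
\end{lem}

\begin{proof}
For $n=0$ the sum is $\{\varnothing\}$. Let $n\ge1$ and $Y_a\in\cI_a$. There are at most $\aleph_{n-1}$ lines in direction $n$, so $|Y_n|\le\aleph_{n-1}$. Hence $Y_n$ misses some slice $\omega_1\times\dots\times\omega_{n-1}\times\{j\}$. By induction, $Y_1,\dots,Y_{n-1}$ do not cover this slice.
\end{proof}

\begin{lem}\label{block}
Let $W$ be a set of fewer than $\lambda$ nonmaximal primes of $S$. Let $\p\in W$, and let $0\le n<\dim S/\p$ with $\aleph_n<\mu$. There are a module $T$ satisfying the hypotheses of Theorem \ref{construction} and a subset $X'\subseteq S$ with $|X'|\le\aleph_n$ that have the following property. If $R$ is an admissible precompletion containing $X'$ and generators of each prime in $W$, then for $\q\in W$ one has
\[
\N^i_R(\q\cap R,T)\ne0\iff \q=\p\ \text{ and }\ i=n.
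\]
\end{lem}

\begin{proof}
Choose $x,y_1,\dots,y_n\in\n$ forming part of a system of parameters of $S/\p$, and fix a set of representatives of $k$ in $S$. The difference of two distinct representatives is a unit. So a prime that omits $x$ contains $y_a-cx$ for at most one representative $c$. As $|W|<|k|$, we can choose, for each $a$, distinct representatives $c_{a,j}$ for $j<\omega_a$ such that the elements $h_{a,j}=y_a-c_{a,j}x$ satisfy
\begin{equation}\label{avoid}
h_{a,j}\notin\q\qquad\text{whenever $\q\in W$ and $x\notin\q$.}
\end{equation}
Let $X'$ consist of $x$ and all the $h_{a,j}$.

For $g\in G$, the elements $h_{1,g_1},\dots,h_{n,g_n},x$ are again part of a system of parameters of $S/\p$. So $\p+(h_{1,g_1},\dots,h_{n,g_n})$ has a minimal prime $\fr_g$ that omits $x$. The height of $\fr_g/\p$ is at most $n$. Form $P=\prod_{g\in G}\widehat{S_{\fr_g}}$, which has cardinality at most $\lambda^{\aleph_n}=\lambda$. For $0\le a\le n$ put
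\[
\cL_a=\cI_1+\dots+\cI_a,\qquad \cU_a=\cI_{a+1}\cap\dots\cap\cI_n,\qquad T_a=P(\cU_a)/P(\cU_a\cap\cL_a).
\]
Here $\cL_0=\{\varnothing\}$, and $\cU_n$ consists of all subsets of $G$. By Lemma \ref{products}, each $T_a$ is flat, and $T=T_0=P(\cU_0)$ satisfies the hypotheses of Theorem \ref{construction}. Let $R$ and $\q$ be as in the statement. It suffices to prove the following two claims.

\smallskip
\emph{Claim 1: For $1\le a\le n$ and all $i$, one has $\N^i_R(\q\cap R,T_{a-1})\cong \N^{i-1}_R(\q\cap R,T_a)$.}

Put $M=P(\cU_a)/P(\cU_a\cap\cL_{a-1})$. Since $\cU_a\cap\cL_a=(\cU_a\cap\cL_{a-1})+\cU_{a-1}$, the identities \eqref{lattice} give an exact sequence of flat modules
\[
0\longrightarrow T_{a-1}\longrightarrow M\longrightarrow T_a\longrightarrow0 .
\]
We show that $\N^*_R(\q\cap R,M)=0$. This is clear if $x\in\q$, as $x$ lies in $R$ and acts invertibly on $M$. Suppose that $x\notin\q$. A line in a direction other than $a$ is contained in one of the slices $G_j=\{g\mid g_a=j\}$. Hence a subset of $G$ belongs to $\cU_a$, or to $\cL_{a-1}$, if and only if its intersection with every $G_j$ does. So $M$ decomposes as a product $\prod_{j<\omega_a}M_j$ along the slices. By Lemma \ref{products}(3), $M_j$ is the cokernel of a map of $h_{a,j}$-complete modules. Now \eqref{avoid} and Lemma \ref{vanishing} give the vanishing.

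\smallskip
\emph{Claim 2: One has $\N^i_R(\q\cap R,T_n)\ne0$ if and only if $\q=\p$ and $i=0$.}

We first show that each $f\in S\setminus\p$ acts invertibly on $T_n=P/P(\cL_n)$. It suffices to see that $\{g\mid f\in\fr_g\}$ belongs to $\cL_n$. Put $\fa_a(g)=\p+(f,h_{1,g_1},\dots,h_{a,g_a})$. Let $Y_a$ be the set of $g$ for which $h_{a,g_a}$ lies in a minimal prime of $\fa_{a-1}(g)$ that omits $x$. The ideal $\fa_{a-1}(g)$ does not depend on $g_a$, and each of its finitely many minimal primes omitting $x$ contains at most one $h_{a,j}$. So $Y_a\in\cI_a$. If $f\in\fr_g$, then the rings $(S/\fa_a(g))_{\fr_g}$ are nonzero for $0\le a\le n$, and the first has dimension less than $n$. The dimension therefore fails to drop at some step $a$, and then $g\in Y_a$, as required.

The module $T_n$ is also $u$-complete for every $u\in\p$, by Lemma \ref{products}(3). If $\q\ne\p$, then $\q\cap R\neq\p\cap R$, because both primes are extended from $R$. So either $\q\cap R$ contains an element outside $\p$, or $\p\cap R$ contains an element outside $\q$. In both cases Lemma \ref{vanishing} gives $\N^*_R(\q\cap R,T_n)=0$.

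If $\q=\p$, then $T_n/(\p\cap R)T_n=T_n/\p T_n$ is a module over $R_{\p\cap R}$. So $\N^*_R(\p\cap R,T_n)$ is this module, concentrated in degree $0$. By Lemma \ref{kuratowski}, the element $(1)_{g\in G}$ does not lie in $\p P+P(\cL_n)$. Hence $T_n/\p T_n\ne0$.
\end{proof}

\begin{thm}\label{degrees}
Put $d=\dim S$ and assume that $\aleph_{d-1}<\mu$. Let $W$ be a set of fewer than $\mu$ nonmaximal primes of $S$, and for each $\p\in W$ let $D_\p\subseteq\{1,\dots,\dim S/\p\}$. Let $X\subseteq S$ with $|X|<\lambda$. There is an admissible precompletion $R\supseteq X$ such that every $\p\in W$ is extended from $R$, and $\p\cap R$ appears in degree $i$ of the minimal cotorsion flat resolution of $R$ if and only if $i\in D_\p$.
\end{thm}

\begin{proof}
For each $\p\in W$ and $i\in D_\p$, apply Lemma \ref{block} with $n=i-1$. Let $T$ be the product of the resulting modules. There are fewer than $\mu$ factors, so $|T|\le\lambda$. The other hypotheses of Theorem \ref{construction} are preserved by products. Enlarge $X$ by the sets $X'$ and by finite generating sets of the primes in $W$; it still has cardinality less than $\lambda$. Theorem \ref{construction} gives $R\supseteq X$ with $S/R\cong T$. For $\p\in W$, the module $\N^i_R(\p\cap R,R)\cong\N^{i-1}_R(\p\cap R,T)$ is then nonzero exactly when $i\in D_\p$. Apply Lemma \ref{detect}.
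\end{proof}

The hypotheses on the residue field and on cardinalities can always be met by a flat extension. This gives the result announced in the introduction.

\begin{thm}\label{main}
Let $(A,\m)$ be any complete local ring. For each of the following two conditions there is a flat local homomorphism $A\to R$ that satisfies it, such that $\m R$ is the maximal ideal of $R$ and $\p R$ is prime for all $\p\in\Spec A$.
\begin{enumerate}
\item Given a subset $W\subseteq\Spec A$ containing $\m$, one has
\[
\cosupp R=\{\p R\mid\p\in W\}.
\]
\item Given subsets $D_\p\subseteq\{1,\dots,\dim A/\p\}$ for all primes $\p\ne\m$, each $\p R$ appears in degree $i$ of the minimal cotorsion flat resolution of $R$ if and only if $i\in D_\p$.
\end{enumerate}
In both cases $\dim R=\dim A$, the ring $R$ is regular if $A$ is, and $R$ is excellent if $A$ contains $\QQ$.
\end{thm}

\begin{proof}
If $\dim A=0$, take $R=A$. Otherwise put $\theta=|A|+\aleph_{\dim A}$, and let $k$ be obtained by adjoining $2^\theta$ indeterminates to $A/\m$. By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} there is a flat local homomorphism $A\to S$ with $S$ complete and $S/\m S=k$. Then $S$ has a large residue field, $\lambda=2^\theta$, and $\mu>\theta$.

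We check that $\p S$ is prime for $\p\in\Spec A$. The map $A\to S$ is formally smooth, hence regular \cite{And74}. The normalization $A'$ of $A/\p$ is local and finite over $A$, and $A'\otimes_AS$ is normal \cite[Theorem 32.2]{Mat89}. This ring is also local, because its reduction modulo the maximal ideal of $A'$ is a field of rational functions. So it is a domain, and so is its subring $S/\p S$.

We have $|\Spec A|\le\theta<\mu$ and $\dim S/\p S=\dim A/\p$. Apply Theorem \ref{sets} or Theorem \ref{degrees} to the primes $\p S$, with $X=A$. Since $S$ is faithfully flat over the resulting ring $R$, the map $A\to R$ is flat and $\p R=\p S\cap R$ for all $\p$. The remaining assertions follow because $R$ is an admissible precompletion of $S$.
\end{proof}

\begin{rem}
Let $A$ be a local ring that need not be complete, and let $W\subseteq \Spec A$ contain the maximal ideal. Choose one prime of $\widehat A$ over each prime in $W$ and apply part (1). This gives a flat local extension $R$ of $A$, of the same dimension, for which contraction is a bijection $\cosupp R\to W$.
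\end{rem}

Taking $A=\QQ[[x_1,\dots,x_d]]$ and $\p=0$ in part (2), we obtain:

\begin{cor}
For every $d\ge1$ and every subset $D\subseteq\{1,\dots,d\}$, there is an excellent regular local ring $R$ of dimension $d$, with field of fractions $Q$, such that $\Ext^i_R(Q,R)\ne0$ if and only if $i\in D$. \qed
\end{cor}

\section{Restrictions on cosupport}\label{sec_restrictions}

In this last section we prove a converse to Theorem \ref{sets} in three cases. Let $(R,\m)$ be any local ring with completion $S$. Every nonzero $R$-module has at least $|k|=\lambda$ elements, so $|R/\p|=\lambda$ for all $\p\in\Spec R$.

\begin{lem}\label{dimtwo}
If $\p\notin\cosupp R$ and $\dim R/\p\le2$, then $V(\p)\cap\cosupp R$ has fewer than $\mu$ elements.
\end{lem}

\begin{proof}
Let $B$ be the minimal cotorsion flat resolution of $R$, and let $V$ be the set of nonmaximal primes in $V(\p)\cap\cosupp R$. Each $\q\in V$ has $\dim R/\q=1$, so it appears in degree $1$ only. Thus $B^2/\p B^2=0$, and $B^0=S$ maps onto $B^1/\p B^1$. The latter is a product of $|V|$ nonzero modules. Hence $\lambda^{|V|}\le\lambda$.
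\end{proof}

The next proof adapts the method of Shelah \cite{She74} and of Eklof and Fuchs \cite{EF88} for showing that an Ext group is nonzero. Counting takes the place of the diamond principle.

\begin{lem}\label{reflection}
Assume that $\lambda$ is $\aleph_1$ or strongly inaccessible. If $\p\notin\cosupp R$, then the domain $D=R/\p$ has a multiplicative subset $U\subseteq D\setminus\{0\}$ with $|U|<\lambda$ and $\RHom_D(U^{-1}D,D)\simeq0$.
\end{lem}

\begin{proof}
Let $Q$ be the field of fractions of $D$. All Ext groups are taken over $D$, and $\Ext^*(Q,D)=0$ by Lemma \ref{detect}. Write $D\setminus\{0\}$ as the union of a continuous chain $(U_\alpha)_{\alpha<\lambda}$ of multiplicative sets of cardinality less than $\lambda$, where $U_0$ contains a nonunit $u$. Set $Q_\alpha=U_\alpha^{-1}D$. For a club (closed unbounded set) $C\subseteq\lambda$, put
\[
n(C)=\sup\{i\mid\Ext^i(Q_\beta/Q_\alpha,D)\neq0\text{ for some $\alpha<\beta$ in $C$}\}.
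\]
This is at most $\dim D+1$. Since $Q_\beta/Q_\alpha$ is torsion, it is either positive or $-\infty$. Choose $C$ with $n=n(C)$ minimal. If $n=-\infty$, Eklof's lemma \cite[XII.1.5]{EM02} gives $\Ext^*(Q/Q_\alpha,D)=0$ for $\alpha\in C$, and we may take $U=U_\alpha$. We assume $n\geq1$ and derive a contradiction.

By minimality, the set $Z$ of $\alpha\in C$ with $\Ext^n(Q_\beta/Q_\alpha,D)\ne0$ for some $\beta>\alpha$ in $C$ is stationary. This nonvanishing persists for all larger $\beta\in C$, because the groups $\Ext^{n+1}$ vanish. After shrinking $C$ and intersecting $Z$ with it, we may therefore assume that
\[
\Ext^n(Q_{\alpha'}/Q_\alpha,D)\ne0\qquad\text{for all $\alpha\in Z$,}
\]
where $\alpha'$ is the successor of $\alpha$ in $C$.

The horseshoe lemma gives a continuous chain $(L_\alpha)_{\alpha\in C}$ of free resolutions of the $Q_\alpha$, with increasing bases of cardinality less than $\lambda$. Its union $L$ resolves $Q$. Cochains will have values in $D$. Since $\Ext^{n+1}(Q_{\alpha'}/Q_\alpha,D)=0$, every $n$-cocycle on $L_\alpha$ extends to one on $L_{\alpha'}$. So $n$-cocycles on $L$ can be built by recursion along $C$, starting with $0$ and taking unions at limits.

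\smallskip
\emph{Case 1: $\lambda$ is inaccessible.} Write $D$ as the union of a continuous chain of subsets $D_\alpha$ of cardinality less than $\lambda$. We build a cocycle $z=\bigcup z_\alpha$, extending arbitrarily at each $\alpha\notin Z$. For $\alpha\in Z$, let $\Phi_\alpha$ be the set of $(n-1)$-cochains $b$ on $L_\alpha$ that map the basis into $D_\alpha$ and satisfy $db=z_\alpha$. Then $|\Phi_\alpha|<\lambda$. Fix a cocycle $\tilde z$ on $L_{\alpha'}$ extending $z_\alpha$. If $\tilde b$ is an extension of $b\in\Phi_\alpha$ to $L_{\alpha'}$, then $\tilde z-d\tilde b$ defines a class
\[
e(b)\in\Ext^n(Q_{\alpha'}/Q_\alpha,D)
\]
that is independent of $\tilde b$. This module has at least $\lambda$ elements. So there is a cocycle $w$ on $L_{\alpha'}/L_\alpha$ whose class differs from every $e(b)$. Put $z_{\alpha'}=\tilde z-w$. Then no $b\in\Phi_\alpha$ has an extension with coboundary $z_{\alpha'}$.

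As $\Ext^n(Q,D)=0$, we have $z=db$ for a cochain $b$ on $L$. For all $\alpha$ in some club, the restriction of $b$ to $L_\alpha$ lies in $\Phi_\alpha$. This club meets $Z$, a contradiction.

\smallskip
\emph{Case 2: $\lambda=\aleph_1$.} Each $Q_\alpha$ now has projective dimension at most $1$, so $n\le2$. The module $\widehat D$ is $u$-complete, and $u$ acts invertibly on $Q_\beta/Q_\alpha$. Hence
\[
\Ext^1(Q_\beta/Q_\alpha,D)\cong\Hom(Q_\beta/Q_\alpha,\widehat D/D)=0,
\]
because $\widehat D/D$ is torsion-free. Thus $n=2$. With $\gamma=\min C$, it also follows that
\[
\Ext^2(Q_{\alpha'}/Q_\alpha,D)\longrightarrow\Ext^2(Q_{\alpha'}/Q_\gamma,D)
\]
is injective. So for $\alpha\in Z$, each $2$-cocycle on $L_\alpha/L_\gamma$ has two extensions to $L_{\alpha'}/L_\gamma$ that are not cohomologous. Making all possible sequences of choices produces $2^{\aleph_1}$ distinct classes in $\Ext^2(Q/Q_\gamma,D)$. But this module is isomorphic to $\Ext^1(Q_\gamma,D)$, which has at most $\lambda^{\aleph_0}=\aleph_1$ elements.
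\end{proof}

\begin{thm}\label{classification}
Assume that $\dim S\le2$, or that $\lambda$ is $\aleph_1$ or strongly inaccessible. Then the cosupport of every local ring with completion $S$ is $\mu$-closed. If moreover $S$ has prime characteristic, the following are equivalent for a subset $W\subseteq\Spec S$:
\begin{enumerate}
\item There is a local ring $R$ with completion $S$ such that $\Spec S\to\Spec R$ is a homeomorphism carrying $W$ onto $\cosupp R$;
\item The set $W$ contains $\n$ and is $\mu$-closed.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ have completion $S$. If $\dim S\le2$, then $\cosupp R$ is $\mu$-closed by Lemma \ref{dimtwo}. In the other two cases $\mu=\lambda$. Let $\p\notin\cosupp R$, and take $D$ and $U$ as in Lemma \ref{reflection}. Suppose that $\q\supseteq\p$ is a prime whose image in $D$ misses $U$. Then $\kappa(\q)$ is a $U^{-1}D$-module, so $\RHom_D(\kappa(\q),D)\simeq0$ by adjunction. Thus $\q/\p\notin\cosupp D$, and Lemma \ref{detect} gives $\q\notin\cosupp R$. This proves the first assertion, and with it $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(1)$ is Theorem \ref{sets}.
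\end{proof}

Under the continuum hypothesis, the case $\lambda=\aleph_1$ covers every $S$ of cardinality $2^{\aleph_0}$. Without that hypothesis, more sets can occur.

\begin{cor}\label{independence}
The following are equivalent:
\begin{enumerate}
\item There is a local ring with completion $\CC[[x,y]]$ whose cosupport is uncountable and does not contain the zero ideal;
\item There is an excellent such ring;
\item $2^{\aleph_0}=2^{\aleph_1}$.
\end{enumerate}
In particular, the existence of such a ring is independent of ZFC.
\end{cor}

\begin{proof}
For $S=\CC[[x,y]]$, condition (3) says that $\mu>\aleph_1$. So $(1)\Rightarrow(3)$ follows from Lemma \ref{dimtwo}. For $(3)\Rightarrow(2)$, apply Theorem \ref{sets} to a set consisting of $\n$ and $\aleph_1$ primes of height one, choosing $R$ so that all of them are extended. The implication $(2)\Rightarrow(1)$ is trivial. Finally, (3) fails under the continuum hypothesis, and it holds under Martin's axiom with $2^{\aleph_0}>\aleph_1$.
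\end{proof}

\end{document}
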